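\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\pr}{\noindent{\bf Proof}. }
\newcommand{\re}{\noindent{\bf Remark}. }
\newcommand{\res}{\noindent{\bf Remarks}. }
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\cA}{{\cal A}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cV}{{\cal V}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\rea}{{\rm Re}\,}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

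\begin{document}

\title{Local Observables and the Splitting Distance\\ in Free String Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the covariant free open bosonic string field in $26$ dimensions, with the tachyon removed. We construct strictly local covariant fields on the physical Hilbert space and show that they generate all observables. We then find the distance at which the observables of two regions become independent in the sense of the split property. It is exactly $2\pi\sqrt{\al'}$, half the inverse Hagedorn temperature. The same argument closes a factor of two in the known bounds for towers of scalar fields.
\end{abstract}

\tableofcontents

\newpage

\section{Introduction}

\subsection{Overview}

Does a field theory of strings have a full set of local observables in the sense of \cite{Haa92}, and if so, where does the size of the string show up? We answer both questions for the free open bosonic string in the old covariant quantization.

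The framework is that of Dimock \cite{Dim02}. He showed that the string field, smeared with a ``constrained'' test function, acts on the physical Hilbert space. For these observable fields he obtained approximate locality, and he asked whether they can be strictly localized. Tomassini \cite{Tom08} showed that they can, by using DDF operators to build constrained test functions of arbitrarily small support.

Here we first determine what the local observables generate. We find a covariant differential operator which turns every massive test function into a constrained one. It yields a local covariant string field on the physical Hilbert space which obeys the constraints as operator equations (Theorem \ref{field}). Together with the photon field strength this generates a net of algebras which is irreducible, has the Reeh--Schlieder property, and is maximal (Theorem \ref{net}).

Our main result concerns independence. An inclusion of von Neumann algebras $\cA_1\subset\cA_2$ is \emph{split} if $\cA_1\subset\cN\subset\cA_2$ for some type I factor $\cN$. Then $\cA_1$ and the commutant $\cA_2'$ act on different factors of a tensor product. For a massive scalar field this holds as soon as the outer region exceeds the inner one by any margin $\de>0$ \cite{Buc74}. For the string we prove (Theorem \ref{split}) that the inclusion is
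\begin{equation}
\mbox{split if } \de>2\pi\sqrt{\al'},\qquad \mbox{not split if } \de<2\pi\sqrt{\al'} .
\end{equation}
The regions are domains of dependence of bounded open sets at a fixed time, of any size and shape. The threshold is $\beta/2$, where $\beta=4\pi\sqrt{\al'}$ is the inverse Hagedorn temperature. We do not decide the case of equality.

The closest earlier work is on towers of scalar fields with density of masses $e^{\beta m}$. D'Antoni, Doplicher, Fredenhagen and Longo \cite[Theorem 4.3]{DDFL87} placed the threshold between $\beta/2$ and $\beta$; see also \cite{Few16}. Herderschee and Kudler-Flam \cite{HKF25} recently used such towers to model free strings. They obtained the same two bounds and left the exact value open. We find it in Corollary \ref{tower}. The string itself has the further difficulty that the spin is unbounded.

The proof combines Fredenhagen's cluster bound \cite{Fre85}, which does not see the spin, with the quasi-equivalence criterion of Araki and Yamagami \cite{ArYa82}. The main point is that a field of mass $m$ contributes about $e^{-2m\de}$ to this criterion, whereas a trace norm estimate would only give $e^{-m\de}$.

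\subsection{Square roots of positive operators}

We begin with the operator estimate behind this gain. All operators here are bounded. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm and $s_1(T)\geq s_2(T)\geq\dots$ for singular values. The first lemma is an operator form of the classical bound of the Hellinger distance by the $\chi^2$ divergence (for density matrices compare \cite{TKRWV10}).

\begin{lem}\label{root}
Let $A\geq0$ and $A+B\geq0$, and let $B=A^{1/4}XA^{1/4}$ with $X$ Hilbert--Schmidt. Then
\begin{equation}
\|(A+B)^{1/2}-A^{1/2}\|_2\leq\|X\|_2 .
\end{equation}
\end{lem}

\pr Replacing $A$ by $A+\ep$, with $B$ fixed, does not increase $\|X\|_2$. The left side is lower semicontinuous as $\ep\to0$. So we may assume that $A$ and $A+B$ are invertible. Then
\[
Z=\sqrt{A+B}-\sqrt A=\int_0^\infty e^{-t\sqrt{A+B}}Be^{-t\sqrt A}\,dt
\]
is Hilbert--Schmidt. Let $\cI(Y)=\int_0^\infty e^{-t\sqrt A}Ye^{-t\sqrt A}dt$. This map inverts $Y\mapsto\sqrt AY+Y\sqrt A$, preserves order, and is symmetric for the trace. Since $Z\geq-\sqrt A$ we have $\cI(Z)\geq-\frac12$. From $B=\sqrt AZ+Z\sqrt A+Z^2$ we get
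\begin{equation}
\Tr(Z\,\cI(B))=\Tr Z^2+\Tr(\cI(Z)Z^2)\geq\tfrac12\Tr Z^2 .
\end{equation}
Hence $\|Z\|_2\leq2\|\cI(B)\|_2$. In the joint spectral representation of left and right multiplication by $A$, the map $X\mapsto\cI(B)$ multiplies by $(ab)^{1/4}/(\sqrt a+\sqrt b)\leq\frac12$. This completes the proof.

\begin{lem}\label{block}
On a direct sum of two Hilbert spaces let
\begin{equation}\label{S}
S=\begin{pmatrix}S_1&T^*\\T&S_2\end{pmatrix}\geq0,\qquad
S_0=\begin{pmatrix}S_1&0\\0&S_2\end{pmatrix}\leq2 .
\end{equation}
Suppose that $T$ is compact and that for all $f,g$
\begin{equation}\label{hyp}
|(g,Tf)|\leq\gamma\big(\|S_1^{1/2}f\|\,\|f\|\,\|S_2^{1/2}g\|\,\|g\|\big)^{1/2}.
\end{equation}
Then for $0<\theta<1$, with a constant depending only on $\theta$,
\begin{equation}
\|S^{1/2}-S_0^{1/2}\|_2^2\leq c_\theta\,\gamma^{(1-\theta)(2-\theta)}\sum_i s_i(T)^\theta .
\end{equation}
\end{lem}

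\pr Positivity gives $|(g,Tf)|\leq\|S_1^{1/2}f\|\|S_2^{1/2}g\|$, so we can discard the kernels of $S_1,S_2$. For $j,k\geq0$ let $T_{jk}$ be the block of $T$ between the spectral subspaces $S_2\in(2^{-j},2^{1-j}]$ and $S_1\in(2^{-k},2^{1-k}]$. Positivity gives $\|T_{jk}\|\leq2\cdot2^{-(j+k)/2}$, and (\ref{hyp}) gives $\|T_{jk}\|\leq2\gamma\,2^{-(j+k)/4}$. Hence
\[
\|T_{jk}\|\leq2\gamma^{1-\theta}\,2^{-(1+\theta)(j+k)/4}.
\]
Also $\|T_{jk}\|_2^2\leq\|T_{jk}\|^{2-\theta}\sum_is_i(T)^\theta$. Therefore
\begin{equation}
\begin{split}
\|S_2^{-1/4}TS_1^{-1/4}\|_2^2&\leq\sum_{j,k}2^{(j+k)/2}\|T_{jk}\|_2^2\\
&\leq4\gamma^{(1-\theta)(2-\theta)}\sum_{j,k}2^{-\theta(1-\theta)(j+k)/4}\sum_is_i(T)^\theta .
\end{split}
\end{equation}
The sum over $j,k$ converges. Now apply Lemma \ref{root} with $A=S_0$ and $B=S-S_0$.

\section{The single string}

\subsection{Constrained states}

We recall the setting of \cite{Dim02}. Let $d=26$, $\al'=1/2$ and $p^2=-(p^0)^2+|\vec p\,|^2$. The oscillator Fock space carries operators with $[\al_j^\mu,\al_k^\nu]=j\de_{j+k}\eta^{\mu\nu}$. It has a definite inner product with norm $\|\cdot\|$, and an indefinite one $\la\cdot,\cdot\ra=(\cdot,{\cal J}\cdot)$ with $\cal J$ unitary. Adjoints for the latter are written with a dagger.

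Let $\cE_n$ be the subspace of excitation number $n$. On it the mass operator $M^2$ has the value $m_n^2=2(n-1)$. As in \cite{Dim02} we leave out the tachyon $n=0$. The space $\cE_n$ is a finite direct sum of spaces of tensors over $\bbC^d$ of rank at most $n$. So each $g\in O(d,\bbC)$ acts on it by an operator $\Ga(g)$. The constraint operators
\begin{equation}
L_k(p)=p\cdot\al_k+\frac12\sum_{j\neq0,k}\al_{k-j}\cdot\al_j\qquad(k\neq0)
\end{equation}
satisfy $\Ga(g)L_k(p)\Ga(g)^{-1}=L_k(gp)$, and $L_k(p)^\dagger=L_{-k}(p)$ for real $p$.

Let $V_n^+$ be the set of $p=(\om,\vec p)$ with $\om=(|\vec p\,|^2+m_n^2)^{1/2}>0$. It has the invariant measure $d\mu=d\vec p/2\om$. For $p\in V_n^+$ put
\begin{equation}
\cH'(p)=\{\psi\in\cE_n:L_k(p)\psi=0\mbox{ for }k>0\},\qquad \cH''(p)=\cH'(p)\cap\cH'(p)^\perp .
\end{equation}
The no-ghost theorem \cite{GoTh72}, \cite{FGZ86} says that $\la\cdot,\cdot\ra$ is positive definite on $\cH'(p)/\cH''(p)$, and that the dimension $\nu_n$ of this space is the coefficient of $t^n$ in $\prod_{k\geq1}(1-t^k)^{-24}$. We write $|\psi|=\la\psi,\psi\ra^{1/2}$. For $t=e^{-\tau}$ the logarithm of the product is at most $4\pi^2/\tau$, and is asymptotic to this as $\tau\to0$. Hence $\nu_n\leq e^{4\pi\sqrt n}$, which gives
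\begin{equation}\label{hag}
\nu_n\leq c\,e^{\beta m_n},\qquad\beta=2\sqrt2\,\pi .
\end{equation}
Here and below $c,c_1,c_2$ are positive constants, independent of $n$, which may change from line to line.

Let $\cH_n$ be the Hilbert space of functions $\psi(p)\in\cH'(p)/\cH''(p)$ on $V_n^+$ with $\|\psi\|^2=\int|\psi(p)|^2d\mu<\infty$. The physical single string space is $\cH=\bigoplus_{n\geq1}\cH_n$. It carries a unitary representation $U(a,\La)$ of the Poincar\'e group. Time translations are $e^{iHt}$, with $H$ multiplication by $\om$.

The construction in \cite{Dim02} allows any conjugation commuting with $M^2$ and $\cal J$. We choose
\begin{equation}
C=\Ga(-1)C_0 ,
\end{equation}
where $C_0$ conjugates tensor components. It commutes with real Lorentz transformations and satisfies $CL_k(p)C=L_k(-\bar p)$.

\subsection{States at rest}

For $n\geq2$ let $q=(m_n,0)$. Let $W_n$ consist of the vectors in $\cH'(q)$ which contain no timelike oscillators. The two inner products agree on $W_n$, and the spatial group $O(25)$ acts on it. That $W_n$ represents all physical states is known \cite{MaVo89}, \cite{AKN05}. We also need its character.

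\begin{lem}\label{rest}
$\cH'(q)=W_n\oplus\cH''(q)$. For $g\in O(25)$ and $0<t<1$,
\begin{equation}\label{char}
\sum_{n\geq2}t^n\,\Tr(\Ga(g)|W_n)=\prod_{k\geq1}\frac{1-t^k}{\det(1-t^kg)}-1+t-t\,\Tr g .
\end{equation}
\end{lem}

\pr On the Fock space of the spatial oscillators, $L_k(q)$ with $k>0$ agrees with the spatial Virasoro generator at zero momentum. These generators give a unitary representation of central charge $25$ which commutes with $O(25)$. It is a direct sum of irreducible lowest weight modules. The multiplicity space is $\bbC$ for weight $0$, is $\bbC^{25}$ for weight $1$, and is $W_n$ for weight $n\geq2$.

The module of weight $0$ has character $(1-t)\prod(1-t^k)^{-1}$. Those of weight $n>0$ are Verma modules, with character $t^n\prod(1-t^k)^{-1}$ \cite{KaRa87}. The whole space has character $\prod\det(1-t^kg)^{-1}$, and (\ref{char}) follows. At $g=1$ we find $\dim W_n=\nu_n$. Since $W_n$ contains no null vector, the first claim follows too.
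\bigskip

The next result says that the spinless states alone have the full Hagedorn growth.

\begin{lem}\label{scalars}
Let $\sigma_n$ be the dimension of the space of $O(25)$ invariant vectors in $W_n$. Then $\sum_n\sigma_ne^{-bm_n}=\infty$ for $0<b<\beta$.
\end{lem}

\pr Integrate (\ref{char}) over $O(25)$, with $t=e^{-\tau}$ and $\tau$ small. The product is positive for every $g$. If $g\in SO(25)$ has rotation angles $|\phi_a|\leq\tau$, then
\[
\det(1-t^kg)=(1-t^k)^{25}\prod_{a=1}^{12}\Big(1+\frac{\sin^2(\phi_a/2)}{\sinh^2(k\tau/2)}\Big)\leq(1-t^k)^{25}e^{12/k^2}.
\]
These $g$ have Haar measure at least $c\tau^{300}$. Hence
\[
\sum_n\sigma_nt^n\geq\exp\big((4\pi^2-o(1))/\tau\big).
\]
If $\sum\sigma_ne^{-bm_n}$ converges, then $\sigma_n\leq ce^{b\sqrt{2n}}$, and the left side is at most $\exp((b^2/2+o(1))/\tau)$. So $b^2\geq8\pi^2=\beta^2$.

\subsection{Polynomial amplitudes}

Now we move away from the rest frame by operators which are polynomial in $p$. For a single spin this is the familiar construction of covariant massive fields \cite[Chapter 5]{Wei95}.

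\begin{lem}\label{proj}
Let $n\geq2$.
\begin{enumerate}
\item There is a polynomial $Q_n(p)$, with values in the operators on $\cE_n$, such that
\begin{equation}\label{cov}
\Ga(g)Q_n(p)\Ga(g)^{-1}=Q_n(gp),\qquad CQ_n(p)C=Q_n(-\bar p).
\end{equation}
For $p\in V_n^+$ it is a projection with $Q_n(p)^\dagger=Q_n(p)$. Its range lies in $\cH'(p)$, and $\psi-Q_n(p)\psi\in\cH''(p)$ for all $\psi\in\cH'(p)$.
\item Let $w\in W_n$ be $O(25)$ invariant with $C_0w=w$. There is a polynomial $w(p)$ with values in $\cE_n$ such that $w(\La q)=\Ga(\La)w$ and $Cw(p)=w(-\bar p)$.
\end{enumerate}
\end{lem}

\pr Let $v$ be a tensor over $\bbC^d=\bbC q\oplus\bbC^{25}$ with real components, invariant under $O(25)$. By the first fundamental theorem of invariant theory \cite{Wey46}, $v$ is a real combination of tensor products, with indices permuted, of $q^\mu$ and the spatial metric $\eta^{\mu\nu}+m_n^{-2}q^\mu q^\nu$. Replace $q$ by $p$ in this expression. We get a polynomial $v(p)$ with real coefficients such that $v(q)=v$ and $v(gp)=gv(p)$ for $g\in O(d,\bbC)$.

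Composing with the symmetrizers which define $\cE_n$, and lowering indices with $\eta$, we can do this for vectors in $\cE_n$ and for operators on $\cE_n$. The formulas involving $C$ follow from the real coefficients and the case $g=-1$. This proves the second part.

For the first part take $v$ to be the orthogonal projection onto $W_n$. It is real and $O(25)$ invariant. Since ${\cal J}=1$ on $W_n$ it is orthogonal for both inner products, so it annihilates $\cH''(q)$. The claims hold at $q$ by Lemma \ref{rest}, and on all of $V_n^+$ by covariance.
\bigskip

At the massless level we have $\cE_1=\bbC^d$, $\cH'(p)=\{\psi:p\cdot\psi=0\}$ and $\cH''(p)=\bbC p$. Here we use the field strength. Define
\begin{equation}
R_1(p)\psi=p\wedge\psi,\qquad R_n(p)=Q_n(p)\quad(n\geq2).
\end{equation}
Two-forms carry the inner products induced from $\bbC^d$, and on them $C=C_0$. For every $n\geq1$ we have $CR_n(p)C=R_n(-\bar p)$. For $p\in V_n^+$, the kernel of $R_n(p)$ in $\cH'(p)$ is $\cH''(p)$, and the range of $R_n(p)^\dagger$ lies in $\cH'(p)$.

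\begin{lem}\label{size}
For $p\in V_n^+$ and $\psi\in\cH'(p)$,
\begin{equation}\label{norms}
|\psi|\leq(1+\om^{-1})\|R_n(p)\psi\|,\qquad\|R_n(p)\psi\|\leq(2\om)^n|\psi| .
\end{equation}
All the vectors $R_n(p)\psi$ lie in one $C$ invariant space $\cV_n$ of dimension at most $\nu_n(n+1)^{d^2}$.
\end{lem}

\pr For $n=1$ choose the representative with $\psi^0=0$. Then $\|p\wedge\psi\|=\sqrt2\,\om|\psi|$, and we take all two-forms for $\cV_1$.

For $n\geq2$ we have $Q_n(p)\psi=\Ga(\La_p)w$, where $\La_p$ is the standard boost, $w\in W_n$ and $\|w\|=|\psi|$. The bounds follow from $|\psi|=|Q_n(p)\psi|\leq\|Q_n(p)\psi\|$ and $\|\Ga(\La_p)\|\leq\|\La_p\|^n\leq(2\om)^n$.

Let $\cV_n$ be the span of all $\Ga(\La)W_n$. It is $C$ invariant because $W_n$ is. For fixed $w$, the vector $\Ga(\La)w$ is a polynomial of degree at most $n$ in the $d^2$ entries of $\La$. So its values span at most $(n+1)^{d^2}$ dimensions.

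\section{String field theory}

\subsection{The physical string field}

From now on a \emph{test function} is a smooth compactly supported $F$ on $\bbR^d$ which takes values in a finite sum of the $\cE_n$, $n\geq1$, and is real in the sense that $CF=F$. Let $F_n$ be its components, let $\tilde F(p)=(2\pi)^{-d/2}\int e^{-ip\cdot x}F(x)dx$, and put
\begin{equation}
(\Pi F)_n(p)=\sqrt{2\pi}\,\tilde F_n(p),\qquad p\in V_n^+ .
\end{equation}
With $E$ the difference of the two causal fundamental solutions of $-\square+M^2$, it is shown in \cite[Section 3.1]{Dim02} that
\begin{equation}\label{comm}
2\,\im\la\Pi F,\Pi G\ra=\la EF,G\ra .
\end{equation}
This vanishes if the supports are spacelike separated.

One calls $F$ \emph{constrained} if $(\Pi F)_n(p)\in\cH'(p)$ for all $n$ and $p$. Then $\Pi F$ defines a vector of $\cH$, denoted by the same symbol. The physical Hilbert space of the field theory is the Fock space $\cK^{phys}=\cF(\cH)$, with vacuum $\Om$ and Poincar\'e representation ${\cal U}(a,\La)$. For $f\in\cH$ let $\Phi(f)=a^*(f)+a(f)$. The observable fields of \cite{Dim02} are the operators $\Phi(F)=\Phi(\Pi F)$ with $F$ constrained.

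Call $F$ \emph{massive} if $F_1=0$. Let $Q$ be the differential operator which acts on level $n\geq2$ as $Q_n(-i\pa)$, and let $\hat L_k=L_k(-i\pa)$.

\begin{thm}\label{field}
For every massive test function $F$, the function $QF$ is a constrained test function with support contained in that of $F$. The field $\Phi^{phys}(F)=\Phi(QF)$ on $\cK^{phys}$ has the following properties.
\begin{enumerate}
\item $\Phi^{phys}(F)=\Phi(F)$ if $F$ is constrained.
\item $[\Phi^{phys}(F),\Phi^{phys}(G)]=0$ if the supports are spacelike separated.
\item ${\cal U}(a,\La)\Phi^{phys}(F){\cal U}(a,\La)^{-1}=\Phi^{phys}(F_{a,\La})$, where
\[F_{a,\La}(x)=\Ga(\La)F(\La^{-1}(x-a)).\]
\item $\Phi^{phys}((-\square+M^2)F)=0$, and $\Phi^{phys}(\hat L_{-k}F)=0$ for all $k>0$.
\end{enumerate}
\end{thm}

\pr By (\ref{cov}), $Q$ preserves reality and commutes with $F\mapsto F_{a,\La}$. As a differential operator it does not enlarge supports. Also $(\Pi QF)_n(p)=Q_n(p)(\Pi F)_n(p)$. So $QF$ is constrained, and the first three claims follow from Lemma \ref{proj} and (\ref{comm}). The field equation holds because $\Pi(-\square+M^2)=0$. The constraints hold because on $V_n^+$ we have $Q_n(p)L_{-k}(p)=(L_k(p)Q_n(p))^\dagger=0$.
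\bigskip

\re There is no covariant projection at the massless level. The null rotations fixing $p$ act trivially on $\cH'(p)/\cH''(p)$, while the ranges of their generators span $\cH'(p)$. So a covariant map $\cE_1\to\cH'(p)/\cH''(p)$ must vanish on $\cH'(p)$. This is the usual obstruction to a vector potential on a Hilbert space \cite{Str67}.

\subsection{Local algebras}

\begin{defn}
For open $O\subset\bbR^d$, let $K(O)$ be the closed real subspace of $\cH$ spanned by the $\Pi F$ with $F$ constrained and supported in $O$. Let $\cA(O)$ be the von Neumann algebra generated by the $e^{i\Phi(f)}$ with $f\in K(O)$.
\end{defn}

If $F$ is constrained, so is each $F_n$. Hence $K(O)=\bigoplus_n(K(O)\cap\cH_n)$. For the same reason, test functions with infinitely many levels would add nothing.

For a closed real subspace $K$ put $K'=\{g:\im\la g,f\ra=0\mbox{ for all }f\in K\}$. We use two results of Araki \cite{Ara63}. The commutant of the algebra generated by $K$ is the algebra generated by $K'$. The vacuum is cyclic for the former if and only if $K+iK$ is dense.

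Let $O_r=\{|x^0|+|\vec x|<r\}$ be a double cone and $O_r'=\{|\vec x|>r+|x^0|\}$ its spacelike complement.

\begin{thm}\label{net}
The net $O\mapsto\cA(O)$ is isotonous, local and Poincar\'e covariant. Moreover:
\begin{enumerate}
\item $\Om$ is cyclic for $\cA(O)$ whenever $O$ is not empty.
\item $\cA(O)$ contains all bounded operators on $\cK^{phys}$ if $O$ contains a slab $|x^0|<\ep$.
\item $\cA(O_r')'=\bigcap_{\ep>0}\cA(O_{r+\ep})$.
\end{enumerate}
\end{thm}

\pr Isotony and covariance are clear, and locality is (\ref{comm}). For the rest we can work at one level $n$. For a function $\varphi$ on $V_n^+$ define distributions
\begin{equation}
u_\varphi(x)=\int e^{ip\cdot x}\varphi(p)\,d\mu,\qquad v_\varphi=\tfrac i2(u_\varphi-Cu_\varphi).
\end{equation}
Both solve the Klein--Gordon equation, and each determines $\varphi$. Let $G$ be real, smooth and compactly supported, with values in the target space of $R_n$. Then $\tilde F(p)=R_n(p)^\dagger\tilde G(p)$ defines a constrained test function with no larger support. For $\psi\in\cH_n$ and $\varphi=R_n\psi$ we have
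\begin{equation}\label{pair}
\la\psi,\Pi F\ra=c\,\la u_\varphi,G\ra,\qquad\im\la\psi,\Pi F\ra=c\,\la v_\varphi,G\ra .
\end{equation}
The same calculation and (\ref{comm}) show that $EF$ is a nonzero real multiple of $v_{\Pi F}$ for any test function $F$ of level $n$.

If $\psi$ is orthogonal to $K(O)$, then $u_\varphi$ vanishes on $O$. It is the boundary value of a function holomorphic in a tube, so it vanishes everywhere and $\psi=0$. This proves the first claim.

If $\psi\in K(O)'$, then $v_\varphi$ vanishes on $O$. When $O$ contains a slab, uniqueness for the Cauchy problem gives $\psi=0$. This proves the second claim.

In the third claim the inclusion $\supset$ follows from locality, since the $\cA(O'_{r+\ep})$ generate $\cA(O_r')$. Conversely let $\psi\in K(O_r')'$. We must show that $\psi\in K(O_{r+\ep})$. After averaging $\psi$ over small translations, we may assume that $v_\varphi$ is smooth with Cauchy data supported in $|\vec x|<r+\ep/2$. We construct a real solution $A$ with values in $\cE_n$ and with data supported in the same ball.

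For $n\geq2$ take $A=v_\varphi$. For $n=1$, the two-form $v=v_\varphi$ solves Maxwell's equations. Its spatial part at $x^0=0$ is closed, so it equals $d\vec a$ for a one-form $\vec a$ with compact support in the ball. Solve $\square a=0$ with this $\vec a$ and the further data $a_0=0$, $\pa_0a_j=v_{0j}$, $\pa_0a_0={\rm div}\,\vec a$. By Gauss's law $\pa\cdot a$ has zero data, so $\pa\cdot a=0$. Then $da$ solves Maxwell's equations with the same data as $v$, so $da=v$. Take $A=ia$. It satisfies $CA=A$ and $R_1(-i\pa)A=v$.

Let $\chi(x^0)$ rise smoothly from $0$ to $1$ in a short interval around zero. Then $F=(-\square+m_n^2)(\chi A)$ is supported in $O_{r+\ep}$, and $A=EF$ \cite[Section 3.1]{Dim02}. So $v_{\Pi F}$ is a nonzero real multiple of $A$. In both cases it follows that $F$ is constrained and that $\psi$ is a real multiple of $\Pi F$ in $\cH_n$. This completes the proof.
\bigskip

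\re The third statement settles the question in \cite{Dim02} of whether there are other ways to localize operators. An operator commuting with the observables outside a double cone is already generated by observable fields in any slightly larger one.

\subsection{Correlations}

For open $B\subset\bbR^{d-1}$ let $D(B)$ be its domain of dependence. This is the set of $x$ for which the closed ball of radius $|x^0|$ about $\vec x$ lies in $B$. Fix $B$ bounded and not empty, fix $\de>0$, and let $B_\de=\{\vec x:{\rm dist}(\vec x,B)<\de\}$. Constants may now depend on $B$ and $\de$. Put
\begin{equation}
K_1=K(D(B)),\qquad K_2=K(D(B_\de))' .
\end{equation}
A time translate of $D(B)$ by less than $\de$ lies in $D(B_\de)$. Hence
\begin{equation}\label{margin}
\im\la g,e^{iHt}f\ra=0\qquad\mbox{for }f\in K_1,\ g\in K_2,\ |t|<\de .
\end{equation}

Regard $K_i$ as a real Hilbert space with inner product $\rea\la\cdot,\cdot\ra$. Let $K_i^{\bbC}$ be its abstract complexification, with inner product $(\cdot,\cdot)$ and conjugation $f\mapsto\bar f$. The inclusion of $K_i$ in $\cH$ extends to a complex linear map $\iota=\iota_i$ on $K_i^{\bbC}$, and
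\begin{equation}\label{par}
\|\iota f\|^2+\|\iota\bar f\|^2=2\|f\|^2 .
\end{equation}
Set $S_i=\iota_i^*\iota_i$ and $T=\iota_2^*\iota_1$. The operators $S$ and $S_0$ of (\ref{S}) then satisfy $S\geq0$ and $S_0\leq2$. By (\ref{margin}) at $t=0$, the operator $T$ is the complexification of the real orthogonal projection from $K_1$ to $K_2$. All these operators are direct sums over the levels, and we write $T_n$ for the part of $T$ at level $n$.

We need two estimates on $T_n$. The first is Fredenhagen's cluster bound \cite{Fre85} for one particle vectors. We include the short proof.

\begin{lem}\label{cluster}
For $f\in K_1^\bbC$ and $g\in K_2^\bbC$ of level $n$,
\begin{equation}\label{fred}
|(g,T_nf)|\leq e^{-m_n\de}\big(\|\iota f\|\,\|\iota\bar f\|\,\|\iota g\|\,\|\iota\bar g\|\big)^{1/2}.
\end{equation}
In particular $\|T_n\|\leq e^{-m_n\de}$, and (\ref{hyp}) holds with $\gamma=\sqrt2\,e^{-m_n\de}$.
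\end{lem}

\pr Define $\Psi(z)=\la\iota g,e^{iHz}\iota f\ra$ for $\im z>0$, and $\Psi(z)=\la\iota\bar f,e^{-iHz}\iota\bar g\ra$ for $\im z<0$. By (\ref{margin}) the boundary values agree on $(-\de,\de)$. So $\Psi$ is holomorphic across this interval, and $\Psi(0)=(g,T_nf)$. In the upper and lower half planes $|\Psi(z)|\leq a_\pm e^{-m_n|\im z|}$, where $a_+=\|\iota f\|\|\iota g\|$ and $a_-=\|\iota\bar f\|\|\iota\bar g\|$.

The map $z=2\de\zeta/(1+\zeta^2)$ takes the unit disc onto this domain and preserves the sign of the imaginary part. Its power series shows that the mean of $|\im z|$ over $|\zeta|=\rho$ is $(4\de/\pi)\arctan\rho$. Since $\log|\Psi|$ is subharmonic,
\[
\log|\Psi(0)|\leq\tfrac12\log(a_+a_-)-m_n(4\de/\pi)\arctan\rho .
\]
Letting $\rho\to1$ gives (\ref{fred}). The last statements follow from (\ref{par}).
\bigskip

The second estimate counts the modes which can be correlated at all. It can be crude, because the large constants caused by high spin only enter through their logarithms.

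\begin{lem}\label{count}
Each $T_n$ is compact and $\|T_1\|<1$. There is a number $\kappa$ such that for $0<\theta<1$ and all $n\geq1$
\begin{equation}
\sum_is_i(T_n)^\theta\leq c_\theta\,n^\kappa\nu_n .
\end{equation}
\end{lem}

\pr We use smooth cutoffs $\chi$ of Gevrey class $3/2$, which exist with any prescribed plateau \cite[Section 1.4]{Hor83}. If $\chi$ is supported in a ball of radius $r$ about the origin, its Fourier transform satisfies
\begin{equation}\label{gev}
|\hat\chi(z)|\leq c\exp\big(r|\im z|-2|\rea z|^{1/2}\big).
\end{equation}

\emph{Step 1.} We insert an energy cutoff, by the time smearing method of \cite{BDF87}. Take $\chi(t)=\int\hat\chi(s)e^{ist}ds$ real, even and supported in $(-\de,\de)$, with $\chi(0)=1$. For $\om>0$ let
\[
h(\om)=1-\int\chi(t)\frac{\sin\om t}{\pi t}\,dt=\int_{|s|>\om}\hat\chi(s)\,ds .
\]
Then $|h(\om)|\leq ce^{-\sqrt\om}$. Let $f=\Pi F$ with $F$ constrained, of level $n$, and supported in $D(B)$. For $g\in K_2$ and $|t|<\de$, equation (\ref{margin}) gives $\rea\la g,\sin(Ht)f\ra=0$. So $\la g,f\ra=\rea\la g,h(H)f\ra$, and
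\begin{equation}\label{smear}
\|T_nf\|\leq\|h(H)f\| .
\end{equation}

\emph{Step 2.} We bound the Cauchy data of $f$ at complex momenta. Choose $r$ with $D(B)\subset O_r$, and let $G=\sqrt{2\pi}R_n(-i\pa)F$. Write
\[
\tilde G(\pm\om,\vec p)=a(\vec p)\pm\om\,b(\vec p).
\]
Thus $a$ and $b$ are obtained by replacing $e^{ip^0x^0}$ in the Fourier integral by $\cos\om x^0$ and by $i\om^{-1}\sin\om x^0$. By finite propagation speed they are Fourier transforms of smooth functions supported in $|\vec x|\leq r$.

We have $\tilde G(\om,\vec p)=R_n(p)f(p)$, and by reality $\tilde G(-\om,\vec p)=C\tilde G(\om,-\vec p)$. So by Lemma \ref{size} the functions $a,b$ take values in $\cV_n$, and
\[
\|a(\vec p)\|+\|b(\vec p)\|\leq(2+2\om)^n\big(|f(\om,\vec p)|+|f(\om,-\vec p)|\big).
\]
Take a cutoff $\chi_1$ equal to $1$ on $|\vec x|\leq r$ and supported in $|\vec x|\leq r+1$. With a suitable normalization $a=\hat\chi_1*a$ and $b=\hat\chi_1*b$. Put $\rho=r+2$. By (\ref{gev}), $|\hat\chi_1(z-\vec p)|\leq c\exp(\rho|z|-2|\vec p\,|^{1/2})$. Also
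\[
\int(2+2\om)^{2n+1}e^{-4|\vec p\,|^{1/2}}d\vec p\leq e^{cn^2}.
\]
The Cauchy--Schwarz inequality now gives
\begin{equation}\label{entire}
\|a(z)\|+\|b(z)\|\leq e^{c_1n^2+\rho|z|}\|f\|,\qquad z\in\bbC^{25}.
\end{equation}

\emph{Step 3.} By (\ref{entire}) the Taylor coefficients of $a$ and $b$ at zero are bounded real linear functions of $f$. For $l\geq1$, those of order less than $l$ vanish on a closed subspace of $K_1\cap\cH_n$ of real codimension at most $4l^{25}\dim\cV_n$. Vectors $f=\Pi F$ are dense in this subspace, since its codimension is finite.

For such $f$ apply the Schwarz lemma on complex lines through zero, in the disc of radius $l/\rho$. For $|\vec p\,|\leq l/(e^2\rho)$ we obtain
\[
\|a(\vec p)\|+\|b(\vec p)\|\leq2(\rho|\vec p\,|/l)^l\,e^{c_1n^2+l}\|f\|\leq2e^{c_1n^2-l}\|f\| .
\]
By (\ref{norms}), $|f(p)|$ is at most $(1+\om^{-1})(1+\om)$ times this. The square of this weight has an integral over the ball, with respect to $d\mu$, which is polynomially bounded in $l$ and $n$. This includes $n=1$, as $\om^{-3}$ is locally integrable in $25$ dimensions. Outside the ball $|h(\om)|\leq ce^{-c_2\sqrt l}$. Hence (\ref{smear}) and the min-max principle show that $T_n$ is compact and
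\begin{equation}
s_i(T_n)\leq\min\big(1,e^{c_1n^2-c_2\sqrt l}\big)\qquad\mbox{for }i>4l^{25}\dim\cV_n .
\end{equation}
Use the first bound for $l\leq(2c_1/c_2)^2n^4$ and the second for larger $l$. This gives $\sum_is_i(T_n)^\theta\leq c_\theta n^{100}\dim\cV_n$. Lemma \ref{size} completes the estimate.

Finally suppose $\|T_1\|=1$. By compactness there is a unit vector $f\in K_1\cap K_2$. Integrating (\ref{margin}) with $g=f$ gives $\la f,H^{-1}(1-\cos Ht)f\ra=0$ for all $|t|<\de$. This is impossible, since $H$ has no kernel.

\subsection{The splitting distance}

We recall the theorem of Araki and Yamagami \cite{ArYa82}. Consider two centered quasi-free states for the same canonical commutation relations, with two point functions $(f,Sg)$ and $(f,S_0g)$ on a complexified test function space. Suppose that both $(f,Sf)+(\bar f,S\bar f)$ and $(f,S_0f)+(\bar f,S_0\bar f)$ are equivalent to the square of the Hilbert norm. Then the two representations are quasi-equivalent if and only if $S^{1/2}-S_0^{1/2}$ is Hilbert--Schmidt.

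\begin{thm}\label{split}
Let $B\subset\bbR^{25}$ be bounded, open and not empty. The inclusion
\begin{equation}
\cA(D(B))\subset\cA(D(B_\de))
\end{equation}
is split if $\de>\sqrt2\,\pi$, and is not split if $\de<\sqrt2\,\pi$. In particular this holds for concentric double cones $O_r\subset O_{r+\de}$, whatever the radius $r$.
\end{thm}

\pr Let $\cA_1=\cA(D(B))$ and $\cA_2=\cA(D(B_\de))'$. These are the algebras generated by $K_1$ and $K_2$. Let $B^e$ be the complement of the closure of $B_\de$. By locality $\cA(D(B^e))\subset\cA_2$.

First suppose $\de>\sqrt2\,\pi=\beta/2$. On the Weyl algebra over $K_1\oplus K_2$, the vacuum has two point operator $S$. The product of its restrictions to the two summands has two point operator $S_0$. For $f=(f_1,f_2)$ the two quadratic forms above are $2\|f\|^2+4\rea(f_2,Tf_1)$ and $2\|f\|^2$. They are equivalent, because $\|T\|<1$ by Lemmas \ref{cluster} and \ref{count}.

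Choose $\theta$ so small that $(1-\theta)(2-\theta)\de>\beta$. Apply Lemma \ref{block} at each level. By Lemmas \ref{cluster} and \ref{count} and by (\ref{hag}),
\begin{equation}\label{sum}
\|S^{1/2}-S_0^{1/2}\|_2^2\leq c_\theta\sum_{n\geq1}n^\kappa\,\nu_n\,e^{-(1-\theta)(2-\theta)\de m_n}<\infty .
\end{equation}
So the two representations are quasi-equivalent.

By Theorem \ref{net} the vacuum is cyclic for $\cA_1$ and for $\cA_2$. Thus the two representations act on $\cK^{phys}$ and on $\cK^{phys}\otimes\cK^{phys}$. Quasi-equivalence says that $A_1A_2\mapsto A_1\otimes A_2$ extends to an isomorphism of $\cA_1\vee\cA_2$ onto the von Neumann tensor product.

The commutant of $\cA_1\vee\cA_2$ contains $\cA(D(B_\de\setminus\bar B))$, so $\Om$ is separating for $\cA_1\vee\cA_2$. Hence both sides of the isomorphism have cyclic and separating vectors, and it is implemented by a unitary $Y$. The operators $Y^*(X\otimes1)Y$, with $X$ bounded, form a type I factor between $\cA_1$ and $\cA_2'=\cA(D(B_\de))$.

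Now suppose $\de<\beta/2$, and that there is an intermediate type I factor $\cN$. The product of the restrictions of the vacuum to $\cN$ and $\cN'$ is a normal state $\varrho$. It satisfies
\[
\varrho(A_1A_2)=(\Om,A_1\Om)(\Om,A_2\Om),\qquad A_i\in\cA_i .
\]
We derive a contradiction from the scalar fields contained in the string. For a tower of scalars this direction is known \cite{DDFL87}, \cite{HKF25}.

Fix $s$ with $\de<s<\beta/2$. There are points of $B$ and $B^e$ at distance less than $s$. So we can choose nonzero scalar test functions $f_1,f_2\geq0$, supported in $D(B)$ and $D(B^e)$, such that $\xi=\sqrt{(x-y)^2}<s$ for $x,y$ in the two supports.

For each $n\geq2$ let $w$ run through an orthonormal basis of the $O(25)$ invariant vectors in $W_n$, with $C_0w=w$. By Lemma \ref{proj}, $\tilde F_{i,w}(p)=\tilde f_i(p)w(p)$ defines a constrained test function supported where $f_i$ is. On $V_n^+$ the vectors $w(p)$ are orthonormal for $\la\cdot,\cdot\ra$. So the $\Phi(F_{i,w})$ are independent free scalar fields of mass $m_n$, one for each $w$, smeared with $f_i$.

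The norms $\|\Pi F_{i,w}\|$ are bounded uniformly in $w$ and $n$. At spacelike separation the scalar two point function is a positive multiple of $(m/\xi)^{(d-2)/2}{\sf K}_{(d-2)/2}(m\xi)$, with $\sf K$ the modified Bessel function. Since ${\sf K}_{(d-2)/2}\geq{\sf K}_{1/2}$, this is at least $ce^{-sm}$ on our supports. Hence the vacuum correlation coefficient $\lambda_w$ of $\Phi(F_{1,w})$ and $\Phi(F_{2,w})$ is at least $ce^{-sm_n}$. By Lemma \ref{scalars},
\begin{equation}
\sum_w\lambda_w^2\geq c\sum_n\sigma_ne^{-2sm_n}=\infty .
\end{equation}

The operators $\Phi(F_{i,w})$ all commute, so they have a joint spectral measure. In the vacuum their distribution is a product of two-dimensional Gaussians with correlations $\lambda_w$. In the state $\varrho$ it is the product with the same variances and no correlations. The Hellinger affinity of the factors with index $w$ is
\[
(1-\lambda_w^2)^{1/4}(1-\lambda_w^2/4)^{-1/2}\leq e^{-\lambda_w^2/8}.
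\]
So by Kakutani's theorem \cite{Kak48} the two distributions are mutually singular. There is therefore a spectral projection $P$ with $P\Om=0$ and $\varrho(P)=1$. But $P$ lies in the algebra of a bounded region, for which $\Om$ is separating. Thus $P=0$, a contradiction.
\bigskip

The proof also gives the exact threshold for the models of \cite{DDFL87} and \cite{HKF25}.

\begin{cor}\label{tower}
In dimension $d\geq3$ consider independent free scalar fields with masses $m_j$, where $\inf_jm_j>0$. Suppose that
\[
\beta=\inf\Big\{b>0:\sum_je^{-bm_j}<\infty\Big\}
\]
is finite. For $B$ bounded, open and not empty, the inclusion of the algebras of $D(B)$ and $D(B_\de)$ is split if $\de>\beta/2$, and is not split if $\de<\beta/2$.
\end{cor}

\pr Treat each field as one level. Lemma \ref{cluster} is unchanged. In the proof of Lemma \ref{count} take $R_n=1$ and $\cV_n=\bbC$, and replace $n$ by $1+m_j$ and $25$ by $d-1$. The bound becomes $c_\theta(1+m_j)^\kappa$. So the series corresponding to (\ref{sum}) converges for $\de>\beta/2$ and small $\theta$. For $\de<\beta/2$ use the second half of the proof above, with one $w$ for each $j$.
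\bigskip

\res
\begin{enumerate}
\item For $m_j=(2d_0)^{-1}\log(j+1)$, it was shown in \cite{DDFL87} that the splitting distance lies between $d_0$ and $2d_0$. It equals $d_0$.
\item The proof of Theorem \ref{split} applies equally to two separated regions. Let $B_1,B_2$ be nonempty open sets at distance $\de>0$, with $B_1$ bounded. Then $\cA(D(B_1))\subset\cA(D(B_2))'$ is split if $\de>\sqrt2\,\pi$, and is not split if $\de<\sqrt2\,\pi$. Below this distance the observables of the two regions commute exactly, yet there is no normal state in which they are uncorrelated and each has its vacuum distribution.
\item With the slope restored, $\sqrt2\,\pi$ is $2\pi\sqrt{\al'}$. At exactly this distance the exponential factors in our estimates cancel, and the answer depends on powers of $m_n$ which we have not controlled. That case remains open.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Ara63} H. Araki, A lattice of von Neumann algebras associated with the quantum theory of a free Bose field, J. Math. Phys. 4 (1963), 1343--1362.

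\bibitem{ArYa82} H. Araki, S. Yamagami, On quasi-equivalence of quasifree states of the canonical commutation relations, Publ. RIMS 18 (1982), 283--338.

\bibitem{AKN05} M. Asano, M. Kato, M. Natsuume, Physical state representations and gauge fixing in string theory, arXiv:hep-th/0509188.

\bibitem{Buc74} D. Buchholz, Product states for local algebras, Commun. Math. Phys. 36 (1974), 287--304.

\bibitem{BDF87} D. Buchholz, C. D'Antoni, K. Fredenhagen, The universal structure of local algebras, Commun. Math. Phys. 111 (1987), 123--135.

\bibitem{DDFL87} C. D'Antoni, S. Doplicher, K. Fredenhagen, R. Longo, Convergence of local charges and continuity properties of $W^*$-inclusions, Commun. Math. Phys. 110 (1987), 325--348.

\bibitem{Dim02} J. Dimock, Locality in free string field theory - II, Ann. Henri Poincar\'e 3 (2002), 613--634; arXiv:math-ph/0102027.

\bibitem{Few16} C. J. Fewster, The split property for quantum field theories in flat and curved spacetimes, arXiv:1601.06936.

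\bibitem{Fre85} K. Fredenhagen, A remark on the cluster theorem, Commun. Math. Phys. 97 (1985), 461--463.

\bibitem{FGZ86} I. Frenkel, H. Garland, G. Zuckerman, Semi-infinite cohomology and string theory, Proc. Nat. Acad. Sci. USA 83 (1986), 8442--8446.

\bibitem{GoTh72} P. Goddard, C. Thorn, Compatibility of the dual Pomeron with unitarity and the absence of ghosts in the dual resonance model, Phys. Lett. B 40 (1972), 235--238.

\bibitem{Haa92} R. Haag, \emph{Local Quantum Physics}, Springer, 1992.

\bibitem{HKF25} A. Herderschee, J. Kudler-Flam, Stringy algebras, stretched horizons, and quantum-connected wormholes, arXiv:2510.01556.

\bibitem{Hor83} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{KaRa87} V. Kac, A. Raina, \emph{Bombay Lectures on Highest Weight Representations of Infinite Dimensional Lie Algebras}, World Scientific, 1987.

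\bibitem{Kak48} S. Kakutani, On equivalence of infinite product measures, Ann. Math. 49 (1948), 214--224.

\bibitem{MaVo89} J. L. Ma\~nes, M. A. H. Vozmediano, A simple construction of string vertex operators, Nucl. Phys. B 326 (1989), 271--284.

\bibitem{Str67} F. Strocchi, Gauge problem in quantum field theory, Phys. Rev. 162 (1967), 1429--1438.

\bibitem{TKRWV10} K. Temme, M. Kastoryano, M. B. Ruskai, M. Wolf, F. Verstraete, The $\chi^2$-divergence and mixing times of quantum Markov processes, J. Math. Phys. 51 (2010), 122201.

\bibitem{Tom08} L. Tomassini, Local aspects of free open bosonic string field theory, arXiv:0812.0213.

\bibitem{Wei95} S. Weinberg, \emph{The Quantum Theory of Fields I}, Cambridge University Press, 1995.

\bibitem{Wey46} H. Weyl, \emph{The Classical Groups}, Princeton University Press, 1946.

\end{thebibliography}

\end{document}
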